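\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\newcommand{\imp}{\to}
\newcommand{\Rel}{\mathbf{R}_{\imp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\jdg}{\mathrel{\triangleright}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rnd}[1]{\lceil #1\rceil}
\newcommand{\join}{\rightsquigarrow}
\newcommand{\rn}[1]{\ensuremath{(\mathsf{#1})}}
\newcommand{\DEXP}{\textsc{2-ExpTime}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[A Short Proof for Implicational Relevance Logic]
{A Short Proof that Implicational Relevance Logic is
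 \textsc{2-ExpTime}-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Schmitz's theorem that
provability in implicational relevance logic is \DEXP-complete.  The
upper bound saturates a finite set of rounded sequents.  The lower
bound starts from deterministic Turing machines and ends with a
countermodel.
\end{abstract}
\maketitle

\section{Introduction}
In relevance logic~\cite{AB75}, a proof of $A\imp B$ has to use the
hypothesis $A$.  For the implicational fragment $\Rel$, which goes
back to Moh~\cite{Moh50} and Church~\cite{Church51}, this means
removing weakening from intuitionistic logic while keeping
contraction.  Kripke showed in 1959 that $\Rel$ is
decidable~\cite{Kripke59}.  Urquhart later proved an \textsc{ExpSpace}
lower bound~\cite{Urq90} and an Ackermannian upper bound~\cite{Urq99},
and Schmitz settled the question in 2014: provability in $\Rel$ is
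\DEXP-complete~\cite{Schmitz16}.

Schmitz's proof, the only one we know of, consists of reductions to
and from coverability in \emph{branching vector addition systems with
states} (BVASS).  Both doubly exponential bounds come from a theorem
of Demri, Jurdzi\'nski, Lachish, and Lazi\'c~\cite{DJLL13}, whose
estimates have to be revisited to accommodate exponentially many
states.  The reductions pass through expansive, increasing, and
comprehensive variants of reachability, and through a focusing
calculus with its own cut elimination theorem.

In this paper we prove the theorem from first principles.  We need
neither these variants of reachability, nor focusing, nor cut
elimination, and we do not assume the theorem of Demri et al.  The
only outside ingredient is the textbook tableau of a deterministic
Turing machine.  The proof has three parts.
\begin{itemize}
\item In Section~\ref{sec-up}, we run the sequent calculus forwards
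  and round large multiplicities up to $\omega$.  A single count of
  the rounded sequents shows both that rounding is harmless and that
  the procedure is fast enough.
\item In Section~\ref{sec-bvass}, we compute a tableau in a BVASS
  whose loops run exactly $N$ times.  One gadget, applied repeatedly,
  removes these loops by simulating $N^2$ iterations with loops of
  length $N$.
\item In Section~\ref{sec-low}, we translate a BVASS into a formula.
  One extra hypothesis absorbs all the unused rules and leftover
  counter values, and the BVASS itself provides a countermodel when
  its target state cannot be reached.
\end{itemize}
Section~\ref{sec-ext} recovers the extensions to multiplicatives and
exponentials given in~\cite{Schmitz16}.

Several ideas are borrowed.  The scopes of Section~\ref{sec-up} play
the part of Schmitz's record of topmost increments, and the formul\ae\
for individual BVASS rules are essentially his.  Disregarding large
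counters is Rackoff's idea~\cite{Rackoff78}, adapted to branching
systems in~\cite{DJLL13}.  Our thresholds follow the \emph{thin}
vectors of K\"unnemann et al.~\cite{KMSSW23}; see also the thin ideals
of Schmitz and Sch\"utze~\cite{SS24} and Leroux's
extractors~\cite{Leroux13}.  Squaring by nested loops and shared
subroutines is due to Lipton~\cite{Lipton76}, and combining it with
branching to Demri et al.  The countermodel is a simple form of
operational or phase semantics~\cite{Urq72,Girard87};
Urquhart~\cite{Urq90} and Lafont~\cite{Lafont96} already used models
to validate reductions.  The simplification comes from the rounded
calculus, the form given to Lipton's construction, and the absorbing
hypothesis.

\section{The Implicational Fragment \texorpdfstring{$\Rel$}{R->}}
\label{sec-logic}
\subsection{A Sequent Calculus}
Formul\ae\ are built from atoms with the connective $\imp$, which
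associates to the right.  In a sequent $\Gamma\vdash C$, the
antecedent $\Gamma$ is a finite multiset of formul\ae.  We identify
multisets with vectors of multiplicities, and sets with multisets
without repetitions.  Sums, differences, minima, and comparisons of
vectors are taken entrywise.  A formula $F$ is \emph{provable in
$\Rel$} if $\vdash F$ has a proof in the usual cut-free calculus
$L\Rel$:
\begin{gather*}
  \frac{}{A\vdash A}\;\rn{Id}\qquad\qquad
  \frac{\Gamma,A,A\vdash C}{\Gamma,A\vdash C}\;\rn{C}\\[.6em]
  \frac{\Gamma\vdash A\qquad\Delta,B\vdash C}
       {\Gamma,\Delta,A\imp B\vdash C}\;\rn{\imp_L}\qquad\qquad
  \frac{\Gamma,A\vdash B}{\Gamma\vdash A\imp B}\;\rn{\imp_R}
\end{gather*}

\subsection{Rule Schemes}
Let $S$ be the set of subformul\ae\ of $F$, and $n\eqdef|S|$.  A proof
of $\vdash F$ only contains formul\ae\ from $S$.  Apart from
contractions, its inferences are instances of $O(n^2)$ \emph{schemes}
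\begin{equation}\label{eq-scheme}
  \frac{\Gamma_1,\Pi_1\vdash C_1\qquad\cdots\qquad
        \Gamma_k,\Pi_k\vdash C_k}
       {\Gamma_1,\dots,\Gamma_k,\Lambda\vdash C}\;.
\end{equation}
A scheme fixes $k\leq2$, the sets $\Pi_i,\Lambda\subseteq S$, and the
formul\ae\ $C_i,C\in S$, and leaves the multisets $\Gamma_i$
arbitrary.  Explicitly:
\[
\begin{array}{l|c|l|l}
 & k & (\Pi_i,C_i) & (\Lambda,C)\\\hline
 \rn{Id}     & 0 &                          & (\{A\},A)\\
 \rn{\imp_R} & 1 & (\{A\},B)                & (\emptyset,A\imp B)\\
 \rn{\imp_L} & 2 & (\emptyset,A),\ (\{B\},C)& (\{A\imp B\},C)
\end{array}
\]

\section{Upper Bound}\label{sec-up}
Fix $F$, $S$, and $n$ as above.  A scheme consumes at most one copy of
a formula from each premise.  At distance $d$ from the root of a
proof, $d$ copies are therefore as good as infinitely many.  We build
a finite calculus on this observation.

\subsection{Rounded Sequents}
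A \emph{context} is a map $v\colon D\to\N\cup\{\omega\}$, where the
set $D\subseteq S$ is its \emph{scope}.  Here $\omega$ exceeds every
integer, $\omega+\omega=\omega$, and $\omega\pm m=\omega$ for
$m\in\N$.  Informally, the scope says which formul\ae\ may occur in an
antecedent, and the entries say how many copies are guaranteed.  A
multiset over $D$ is viewed as a context with scope $D$.  The
\emph{rank} of a context is its number of finite entries.

Define thresholds by
\[
  K\eqdef n(n+2)^n\;,\qquad M_j\eqdef K^{2^j}\;,
  \qquad\text{so that}\qquad M_j=K\cdot M_0\cdots M_{j-1}\;.
\]
List the finite entries of a context $v$ as
$m_0\leq m_1\leq\cdots$, and call $v$ \emph{thin} if $m_j<M_j$ for
every $j$.  The \emph{rounding} $\rnd v$ is $v$ itself if $v$ is thin.
Otherwise, take the least $j$ with $m_j\geq M_j$ and replace
$m_j,m_{j+1},\dots$ by $\omega$.  In both cases $\rnd v$ is thin,
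$\rnd v\geq v$, and
\begin{equation}\label{eq-round}
  \min(\rnd v,d)=\min(v,d)
  \quad\text{if $\rnd v$ has rank $j$ and $d\leq M_j$.}
\end{equation}
A \emph{rounded sequent} $v\jdg C$ consists of a thin context $v$ and
a formula $C\in S$.  Its rank is that of $v$.

\begin{claim}\label{cl-count}
There are at most $M_j$ rounded sequents of rank at most $j$.
\end{claim}
\begin{proof}
There are $n$ choices for $C$.  Each formula of $S$ is out of scope,
or has entry $\omega$, or takes one of at most $n$ positions in the
sorted list of finite entries.  This makes at most $K$ choices so far,
and leaves at most $M_0\cdots M_{j-1}$ choices for the list itself.
\end{proof}

The \emph{rounded calculus} has the following rule for each
scheme~\eqref{eq-scheme} and each $D$ with
$\Lambda\subseteq D\subseteq S$:
\begin{equation}\label{eq-rule}
  \frac{v_1\jdg C_1\qquad\cdots\qquad v_k\jdg C_k}{\rnd w\jdg C}
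  \qquad\text{where}\quad
  w\eqdef\Lambda+\sum_{i=1}^k(v_i-\Pi_i)|_D\;.
\end{equation}
The rule applies when each $v_i$ has scope $D\cup\Pi_i$ and satisfies
$v_i\geq\Pi_i$.  The context $w$ has scope $D$, also when $k=0$.
There is no contraction rule.  Note that \emph{the rank of the
conclusion is at most that of each premise}: a formula with a finite
entry in $\rnd w$ has a finite entry in every $v_i$.

\subsection{From \texorpdfstring{$L\Rel$}{LR->} to Rounded Sequents
  and Back}
Write $\emptyset$ for the context with empty scope.
\begin{proposition}\label{prop-round}
The formula $F$ is provable in $\Rel$ if and only if
$\emptyset\jdg F$ is derivable in the rounded calculus.
\end{proposition}
The direct implication is the case $D=\emptyset$ of the next claim.

\begin{claim}[Completeness]\label{cl-up-compl}
Let $C\in S$ and let $\Gamma$ be a multiset over $D\subseteq S$.  If
$\Gamma\vdash C$ is provable, then $v\jdg C$ is derivable for some
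$v\geq\Gamma$ with scope $D$.
\end{claim}
\begin{proof}
We use induction on the proof, for all $D$ at once.  For a
contraction, keep the context obtained for the premise.  For an
instance of~\eqref{eq-scheme}, the induction hypothesis gives
derivable $v_i\jdg C_i$ with scope $D\cup\Pi_i$ and
$v_i\geq\Gamma_i+\Pi_i$.  Then~\eqref{eq-rule} applies, and
$\rnd w\geq w\geq\Lambda+\sum_i\Gamma_i$.
\end{proof}

\begin{claim}[Soundness]\label{cl-up-sound}
If $\emptyset\jdg F$ is derivable, then $\vdash F$ is provable.
\end{claim}
\begin{proof}
Take a derivation with as few nodes as possible, so that no rounded
sequent is repeated along a branch.  Consider a node of rank $j$ at
distance $d$ from the root.  The $d+1$ rounded sequents on its path to
the root are distinct and of rank at most $j$.  By
Claim~\ref{cl-count},
\begin{equation}\label{eq-depth}
  d<M_j\;.
\end{equation}

We show, from the leaves to the root, that for each node $v\jdg C$ at
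distance $d$ from the root there is a multiset $\Delta$ over the scope
of $v$ such that
\begin{equation}\label{eq-inv}
  \Delta\vdash C\text{ is provable}\qquad\text{and}\qquad
  \Delta\geq\min(v,d)\;.
\end{equation}
At the root the scope is empty, so this will prove the claim.

Let the node be the conclusion of~\eqref{eq-rule}, so $v=\rnd w$.  Its
premises, if any, provide provable sequents $\Delta_i\vdash C_i$ with
$\Delta_i$ over $D\cup\Pi_i$ and $\Delta_i\geq\min(v_i,d+1)$.  Since
$\Pi_i\leq v_i$ and $\Pi_i$ has no repetitions, we have
$\Delta_i\geq\Pi_i$ and
\[
  \Gamma_i\eqdef(\Delta_i-\Pi_i)|_D\;\geq\;
  \min\bigl((v_i-\Pi_i)|_D,\,d\bigr)\;.
\]
The formul\ae\ of $\Delta_i$ outside $D$ all belong to $\Pi_i$, hence
contractions turn $\Delta_i\vdash C_i$ into
$\Gamma_i,\Pi_i\vdash C_i$.  The scheme~\eqref{eq-scheme} now proves
$\Delta\vdash C$ for $\Delta\eqdef\Lambda+\sum_i\Gamma_i$.  Finally,
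$\Delta\geq\min(w,d)=\min(v,d)$, where the equality holds
by~\eqref{eq-round} and~\eqref{eq-depth}.
\end{proof}

\begin{theorem}\label{th-up}
Provability in $\Rel$ is in \DEXP.
\end{theorem}
\begin{proof}
By Claim~\ref{cl-count}, there are at most $M_n=2^{2^{O(n)}}$ rounded
sequents.  Apply~\eqref{eq-rule} in all possible ways until no new one
appears, which takes time polynomial in $M_n$.  By
Proposition~\ref{prop-round}, it remains to check whether
$\emptyset\jdg F$ was found.
\end{proof}

\section{Branching VASS}\label{sec-bvass}
We turn to hardness.  This section reproves the lower bound of Demri
et al.~\cite{DJLL13}, starting directly from deterministic machines.

\subsection{Formal Definitions}
A \emph{BVASS with loops} $\B$ has a finite set $Q$ of \emph{states},
a finite set $X$ of \emph{counters}, and finitely many rules.  We
write vectors in $\Z^X$ as formal sums of counters, and encode them in
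unary.  Given a parameter $N\geq1$, the \emph{$N$-derivable}
configurations $(q,v)\in Q\times\N^X$ are generated by the rules,
which are of three kinds.
\begin{itemize}
\item A \emph{step} $p\xrightarrow{u}q$, with $u\in\Z^X$, derives
  $(q,v+u)$ from $(p,v)$, provided that $v+u\geq0$.
\item A \emph{join} $(p_1,\dots,p_k)\join q$, with $k\geq0$, derives
  $(q,v_1+\cdots+v_k)$ from $(p_1,v_1),\dots,(p_k,v_k)$.  In
  particular, $()\join q$ derives $(q,0)$.
\item A \emph{loop} $p\xRightarrow{U}q$, whose \emph{label} $U$ is a
  finite subset of $\Z^X$, derives $(q,v+u_1+\cdots+u_N)$ from $(p,v)$
  for any $u_1,\dots,u_N\in U$ such that $v+u_1+\cdots+u_i\geq0$ for
  all $i\leq N$.
\end{itemize}
A state $g$ is \emph{$N$-coverable} if some $(g,v)$ is $N$-derivable.
Without loops, $N$ plays no role: we then drop it and speak simply of
a \emph{BVASS}.  Our arrows point from the leaves of a derivation to
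its root, which is the opposite of the convention in~\cite{Schmitz16}.

\begin{proposition}\label{prop-cov}
Deciding whether a given state of a BVASS is coverable is \DEXP-hard
under logarithmic space reductions.
\end{proposition}

\subsection{From Turing Machines to Loops}\label{sub-tm}
Fix a language $L$ in \DEXP\ and a deterministic one-tape machine that
decides it in doubly exponential time.  We may assume that the machine
stays on cells $1,2,\dots$ and scans a blank when it accepts.  On an
input $\sigma$, let $\tau(t,i)$ be the content of cell $i$ at time
$t$, together with the control state if the head is on that cell; a
halting configuration is repeated forever.  Put
$\tau(t,0)\eqdef\#$, a symbol that occurs nowhere else.  The tableau
$\tau$ takes its values in a fixed finite set $\Sigma$, and for a
fixed function $f\colon\Sigma^3\to\Sigma$,
\[
  \tau(t+1,i)=f\bigl(\tau(t,i-1),\tau(t,i),\tau(t,i+1)\bigr)
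  \qquad(t\geq0,\ i\geq1)\;.
\]
Its row $0$ is blank from cell $\ell\eqdef|\sigma|+2$ onwards.  Let
$g\in\Sigma$ stand for the accepting state scanning a blank.  For a
suitable $m$ polynomial in $|\sigma|$ and for $N\eqdef2^{2^m}$,
\begin{equation}\label{eq-accept}
  \sigma\in L\quad\text{if and only if}\quad
  \tau(t,i)=g\text{ for some $t,i$ with }t+i\leq N\;.
\end{equation}

We build a BVASS with loops $\B_\sigma$.  It has three main counters
$x_1,x_2,x_3$, and a copy $x_{1,\delta},x_{2,\delta},x_{3,\delta}$ of
them for each $\delta\in\{-1,0,1\}$.  A position with $t+i\leq N$ has
the \emph{code}
\[
  \tup{t,i}\eqdef t\,x_1+i\,x_2+(N-t-i)\,x_3\;.
\]
The codes are thus all the ways to put $N$ units in the main counters.

The states are the symbols of $\Sigma$ and the auxiliary states named
in the rules.  For row $0$ and column $0$ we use, for
$0\leq i\leq\ell$,
\begin{gather}
  ()\join s\;,\qquad s\xRightarrow{\{x_3\}}s_0\;,\qquad
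  s_i\xrightarrow{x_2-x_3}s_{\min(i+1,\ell)}\;,\qquad
  s_i\xrightarrow{0}\tau(0,i)\;,\label{eq-row}\\
  \#\xrightarrow{x_1-x_3}\#\;.\label{eq-col}
\end{gather}
To fill in any other position, each of its three predecessors computes
the code of that position in a separate copy, and the copies are then
compared.  For all $a,b,c\in\Sigma$ and $\delta\in\{-1,0,1\}$, writing
$e$ for $f(a,b,c)$, we add
\begin{gather}
  a\xrightarrow{x_1-\delta x_2+(\delta-1)x_3}a_\delta
   \xRightarrow{\{x_{j,\delta}-x_j\;\mid\;1\leq j\leq3\}}a'_\delta\;,
   \label{eq-move}\\
  (a'_{-1},b'_0,c'_1)\join\hat e
   \xRightarrow{\{x_j-x_{j,-1}-x_{j,0}-x_{j,1}\;\mid\;1\leq j\leq3\}}
   e\;.\label{eq-cmp}
\end{gather}

\begin{claim}\label{cl-tm}
The $N$-derivable configurations of $\B_\sigma$ with a state in
$\Sigma$ are exactly the pairs $(\tau(t,i),\tup{t,i})$ with
$t+i\leq N$.
\end{claim}
\begin{proof}
The rules~\eqref{eq-row} yield exactly these pairs for $t=0$, and
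\eqref{eq-col} leads from $(\#,\tup{t,0})$ to $(\#,\tup{t+1,0})$ when
$t<N$.

Consider \eqref{eq-move} and~\eqref{eq-cmp} applied to three
configurations whose vectors are codes.  The step in~\eqref{eq-move}
turns $\tup{t,i+\delta}$ into $\tup{t+1,i}$, and applies exactly when
the latter is a code.  The following loop moves $N$ units, hence this
whole code, into copy $\delta$.  After the join, the main counters are
empty and each copy holds $N$ units.  The loop in~\eqref{eq-cmp}
subtracts the same vector of $N$ units from all three copies.  It can
therefore be completed exactly when they hold the same code, and it
then empties them and leaves that code in the main counters.  On
codes, these rules thus perform precisely the inferences
\[
  \frac{(a,\tup{t,i-1})\qquad(b,\tup{t,i})\qquad(c,\tup{t,i+1})}
       {(f(a,b,c),\tup{t+1,i})}
  \qquad(i\geq1,\ t+i<N)\;.
\]
By induction on $t$, all the stated pairs are derivable.  By induction
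on derivations, no others are.
\end{proof}

\subsection{Removing the Loops}
Given a BVASS with loops $\B$, we define another one, $\B^\dagger$.
Keep the steps and joins of $\B$.  Add fresh counters $y$ and $z$, and
a fresh counter $r_\lambda$ for each loop $\lambda$.  For each
\emph{label} $U$ of $\B$, add four fresh states and the subroutine
\begin{gather*}
  \mathit{in}_U\xRightarrow{\{y\}}\mathit{head}_U
    \xRightarrow{\{-z\}}\mathit{out}_U\;,\qquad\quad
  \mathit{head}_U\xrightarrow{z-y}\mathit{body}_U
    \xRightarrow{U}\mathit{head}_U\;.
\end{gather*}
Finally, replace each loop $\lambda=(p\xRightarrow{U}q)$ of $\B$ by a
call to this subroutine, with $r_\lambda$ as return address:
\[
  p\xrightarrow{r_\lambda}\mathit{in}_U\;,\qquad\quad
  \mathit{out}_U\xrightarrow{-r_\lambda}q\;.
\]

\begin{claim}[Squaring]\label{cl-square}
Let $N\geq1$ and let $q$ be a state of $\B$.  Then $(q,v)$ is
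$N$-derivable in $\B^\dagger$ if and only if $v$ is zero on the fresh
counters and $(q,v)$ is $N^2$-derivable in $\B$.
\end{claim}
\begin{proof}
No join involves a fresh state.  A derivation of $(q,v)$ in
$\B^\dagger$ therefore consists of steps of $\B$, joins of $\B$, and
complete passages through subroutines.

Consider a passage that starts with all fresh counters at zero, enters
by the call for a loop $\lambda$ with label $U$, and visits
$\mathit{body}_U$ exactly $k$ times.  It ends with $y=N-k$ and
$z=k-N$.  Both are nonnegative, so $k=N$ and $y=z=0$.  The only
positive return counter is $r_\lambda=1$, so the passage exits to the
target of $\lambda$, and all fresh counters are zero again.
Meanwhile, $N^2$ vectors from $U$ have been added one by one to the
old counters, which stayed nonnegative.  This is an application of
$\lambda$ with parameter $N^2$.  Conversely, every such application
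gives a passage, by cutting its $N^2$ vectors into $N$ blocks of $N$.
Both implications now follow by induction on derivations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cov}]
By~\eqref{eq-accept} and Claim~\ref{cl-tm}, $\sigma\in L$ if and only
if $g$ is $2^{2^m}$-coverable in $\B_\sigma$.  Apply $\dagger$ to
$\B_\sigma$ in $m$ successive rounds.  By Claim~\ref{cl-square},
$\sigma\in L$ if and only if $g$ is $2$-coverable in the result.  Now
replace each loop $\lambda=(p\xRightarrow{U}q)$ by the steps
$p\xrightarrow{u}o_\lambda$ and $o_\lambda\xrightarrow{u}q$ for all
$u\in U$, where $o_\lambda$ is a fresh state.  This gives a BVASS in
which $g$ is coverable if and only if $\sigma\in L$.

As for size, $\B_\sigma$ has five labels and a constant number of
loops.  A round adds the two labels $\{y\}$ and $\{-z\}$, and leaves
three loops for each label it started with.  Each round thus adds
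$O(m)$ rules.  The final BVASS has $O(|\sigma|+m^2)$ rules, each with
a bounded number of states and counters and with bounded coefficients.
If we name fresh states and counters by their round and by the index
of their label or loop, then the rules of a round can be listed from
its number alone, so the construction takes logarithmic space.
\end{proof}

\section{Lower Bound}\label{sec-low}
It remains to express coverability in $\Rel$.

\subsection{From Coverability to \texorpdfstring{$L\Rel$}{LR->}}
Let $\B$ be a BVASS and $g$ one of its states.  We take the states and
the counters as distinct atoms, so that a vector in $\N^X$ is a
multiset of atoms.  For a multiset $\Gamma=A_1,\dots,A_k$, listed in
any fixed order, $\Gamma\imp B$ abbreviates
$A_1\imp\cdots\imp A_k\imp B$; this is $B$ when $k=0$.  Split each
$u\in\Z^X$ into its positive and negative parts, $u=u^+-u^-$, and
encode the rules by
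\begin{align*}
  \enc{p\xrightarrow{u}q}&\eqdef(u^-\imp p)\imp u^+\imp q\;,\\
  \enc{(p_1,\dots,p_k)\join q}&\eqdef p_1\imp\cdots\imp p_k\imp q\;.
\end{align*}
Let $H$ be the set consisting of all the encoded rules and all the
counters, and put
\[
  W\eqdef g\imp H\imp g\;,\qquad\qquad F\eqdef H\imp W\imp g\;.
\]
Once $g$ has been proved, the hypothesis $W$ makes use of every member
of $H$.  It therefore does not matter which rules were needed to reach
$g$, nor what remains in the counters.

\begin{claim}[Completeness]\label{cl-low-compl}
If $g$ is coverable, then $F$ is provable.
\end{claim}
\begin{proof}
Starting from $B\vdash B$ and applying \rn{\imp_L} $k$ times gives the
derived rule
\begin{equation}\label{eq-app}
  \frac{\Gamma_1\vdash A_1\qquad\cdots\qquad\Gamma_k\vdash A_k}
  {\Gamma_1,\dots,\Gamma_k,\,A_1\imp\cdots\imp A_k\imp B\vdash B}\;.
\end{equation}
We show by induction that, if $(q,v)$ is derivable, then
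$\Theta,v\vdash q$ is provable for some multiset $\Theta$ of encoded
rules.  A join is an instance of~\eqref{eq-app}.  For a step
$\rho=(p\xrightarrow{u}q)$ applied to $(p,v)$, we have $v\geq u^-$, so
\rn{\imp_R} leads from $\Theta,v\vdash p$ to
$\Theta,v-u^-\vdash u^-\imp p$.  Together with the axioms $x\vdash x$
for the members $x$ of $u^+$, rule~\eqref{eq-app} then yields
$\Theta,\enc\rho,v+u\vdash q$.

Hence some sequent $\Theta,v\vdash g$ is provable.  Together with the
axioms $A\vdash A$ for $A\in H$, rule~\eqref{eq-app} yields
$\Theta,v,H,W\vdash g$.  Every member of $\Theta$ and of $v$ belongs
to $H$, so contractions give $H,W\vdash g$, and \rn{\imp_R} gives
$\vdash F$.
\end{proof}

\subsection{A Countermodel}
We interpret formul\ae\ as subsets of $\N^X$.  For a counter $x$ and a
state $q$, let
\begin{align*}
  \sem x&\eqdef\{0,x\}\;,\\
  \sem q&\eqdef\{v\in\N^X\mid(q,v')\text{ is derivable for some }
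                 v'\geq v\}\;,\\
  \sem{A\imp B}&\eqdef\{v\in\N^X\mid v+\sem A\subseteq\sem B\}\;.
\end{align*}
By induction on $A$, every $\sem A$ is downward closed.  For
$\Gamma=A_1,\dots,A_k$, let $\sem\Gamma$ be the set of sums
$\sem{A_1}+\cdots+\sem{A_k}$, which is $\{0\}$ when $k=0$.  Then
$v\in\sem{\Gamma\imp B}$ if and only if
$v+\sem\Gamma\subseteq\sem B$.

\begin{claim}[Soundness]\label{cl-low-sound}
If $F$ is provable, then $g$ is coverable.
\end{claim}
\begin{proof}
First, every provable sequent $\Gamma\vdash C$ satisfies
$\sem\Gamma\subseteq\sem C$.  This is clear for \rn{Id}.  It is
preserved by \rn{\imp_R} by definition, by \rn{\imp_L} because
$\sem{A\imp B}+\sem A\subseteq\sem B$, and by \rn{C} because
$v+a\leq v+a+a$ for $v,a\in\N^X$ and $\sem C$ is downward closed.  In
particular, $0\in\sem F$.

Second, $0\in\sem A$ for every $A\in H$.  For a counter this holds by
definition.  For a join it says that
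$\sem{p_1}+\cdots+\sem{p_k}\subseteq\sem q$, which follows by applying
the join.  For a step $p\xrightarrow{u}q$, let $v\in\sem{u^-\imp p}$.
Then $v+u^-\in\sem p$, so $(p,v')$ is derivable for some
$v'\geq v+u^-$.  The step derives $(q,v'+u)$, and $v'+u\geq v+u^+$.
Thus $v+u^+\in\sem q$, and by downward closure
$v\in\sem{u^+\imp q}$.

Suppose now that $g$ is not coverable.  Then $\sem g=\emptyset$, so
$0\in\sem W$ vacuously.  Since $0$ lies in the interpretations of
$F=H\imp W\imp g$, of all the members of $H$, and of $W$, we get
$0\in\sem g$, a contradiction.
\end{proof}

\begin{theorem}\label{th-main}
Provability in $\Rel$ is \DEXP-complete under logarithmic space
reductions.
\end{theorem}
\begin{proof}
The formula $F$ is computable from $\B$ and $g$ in logarithmic space.
Hardness thus follows from Proposition~\ref{prop-cov} and
Claims~\ref{cl-low-compl} and~\ref{cl-low-sound}.  Membership is
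Theorem~\ref{th-up}.
\end{proof}

\section{Extensions}\label{sec-ext}
Schmitz also treats four larger logics.  Their cut-free
calculi~\cite{Schmitz16,LS15} extend $L\Rel$ with some of the rules
\begin{gather*}
  \frac{\Gamma\vdash C}{\Gamma,\mathbf t\vdash C}\qquad
  \frac{}{\vdash\mathbf t}\qquad
  \frac{\Gamma,A,B\vdash C}{\Gamma,A\circ B\vdash C}\qquad
  \frac{\Gamma\vdash A\quad\Delta\vdash B}
       {\Gamma,\Delta\vdash A\circ B}\\[.6em]
  \frac{}{\bot\vdash{}}\qquad
  \frac{\Gamma\vdash{}}{\Gamma\vdash\bot}\qquad
  \frac{\Gamma,A\vdash C}{\Gamma,{!A}\vdash C}\qquad
  \frac{\Gamma\vdash C}{\Gamma,{!A}\vdash C}\;\rn{!W}\qquad
  \frac{{!\Gamma}\vdash A}{{!\Gamma}\vdash{!A}}\;\rn{!P}
\end{gather*}
where $!\Gamma$ is a multiset of formul\ae\ of the form $!B$.  Adding
$\mathbf t$, then $\circ$, then $!$, then $\bot$ and empty succedents,
gives in turn $\mathbf R^{\mathbf t}_\imp$, $\mathbf{IMLLC}$,
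$\mathbf{IMELLC}$, and $\mathbf{IMELZC}$.  We handle the promotion
rule \rn{!P} by an outer fixed point, as Lazi\'c and Schmitz do for
full zero tests~\cite{LS15}.

\begin{theorem}
Each of $\mathbf R^{\mathbf t}_\imp$, $\mathbf{IMLLC}$,
$\mathbf{IMELLC}$, and $\mathbf{IMELZC}$ has a \DEXP-complete
provability problem.
\end{theorem}
\begin{proof}
By the subformula property, a proof of an implicational formula uses
none of the new rules.  Hardness is thus inherited from
Theorem~\ref{th-main}.

For membership, count the empty succedent as one more element of $S$,
and leave out \rn{!P} at first.  The other new rules are
schemes~\eqref{eq-scheme}, except that $\Pi_1$ contains $A$ twice in
the left rule for $A\circ A$.  We allow such multisets
in~\eqref{eq-rule}, reading $D\cup\Pi_i$ as a set, and we double the
constant $K$.  Claim~\ref{cl-up-compl} is unaffected.  The bound of
Claim~\ref{cl-count} becomes $M_j/2$, so~\eqref{eq-depth} improves to
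$2d+1<M_j$.  The induction in Claim~\ref{cl-up-sound}, which works for
any root, then proves~\eqref{eq-inv} with $2d+1$ in place of $d$:
the premises give $\Delta_i\geq\min(v_i,2d+3)$, and at most two copies
of a formula are removed.  At the root we obtain
$\Delta\geq\min(v,1)$.  Using contraction, it follows that for every
\emph{set} $\Gamma\subseteq S$, the sequent $\Gamma\vdash C$ is
provable without \rn{!P} if and only if $v\jdg C$ is derivable for
some $v\geq\Gamma$ with scope $\Gamma$.  This can be tested in time
$2^{2^{O(n)}}$.  The same holds in the presence of extra axioms
$\Lambda\vdash C$ with $\Lambda\subseteq S$, since these are schemes
with $k=0$.

Now start without extra axioms.  Whenever ${!\Gamma}\subseteq S$ is a
set, ${!A}\in S$, and ${!\Gamma}\vdash A$ is provable from the current
axioms without \rn{!P}, add the axiom ${!\Gamma}\vdash{!A}$.  This
stabilises after at most $n2^n$ additions, and every added axiom is
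provable in the full calculus.  With the final axioms, \rn{!P} is
admissible over $S$: contract the antecedent of its premise to a set,
take the corresponding axiom, and restore the repetitions by \rn{!W}.
One last test therefore decides $\vdash F$.
\end{proof}

\section{Concluding Remarks}
The upper bound rests on the fact that rule~\eqref{eq-rule} adds up
the contexts of its premises, so that an entry $\omega$ persists for
as long as its formula stays in scope.  The right rule for conjunction
would take their minimum instead, and ranks could then grow towards
the root.  This is where the argument fails for
$\mathbf R_{\imp,\wedge}$, as it must, since that logic has no
primitive recursive decision procedure~\cite{Urq99}.

\end{document}
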